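\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}

\title{A Complete Intersection-Weighted Erd\H{o}s--Ko--Rado Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tompkins weighted each member of a family of $k$-subsets of $[n]$ by a function of its smallest intersection with a member of the family, and proved that stars maximize the total weight when $n\ge k^2/4+5k+O(1)$. Below roughly $k^2/4$ stars are no longer optimal. We determine the maximum for all but finitely many pairs $(n,k)$, with no relation assumed between $n$ and $k$, and show that only Frankl families attain it. For $n\ge 11k$ we prove the same for every nondecreasing weight function. This gives a sharp Hilton-type theorem in a linear range of $n$.
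\end{abstract}

\maketitle

\section{Introduction}

Let $1\le k<n$. Families $\A,\B\subseteq\binom{[n]}{k}$ are \emph{cross-$t$-intersecting} if $|A\cap B|\ge t$ whenever $A\in\A$ and $B\in\B$, and $\A$ is \emph{$t$-intersecting} if this holds with $\B=\A$. Erd\H{o}s, Ko and Rado~\cite{EKR} showed that for large $n$ no $t$-intersecting family is larger than a \emph{$t$-star}, which consists of the $k$-sets containing a given $t$-set. Frankl~\cite{Frankl} and Wilson~\cite{Wilson} found the exact range of this statement. Ahlswede and Khachatrian~\cite{AK} then removed the condition on $n$. Their complete intersection theorem says that for $n>2k-t$ the maximum is attained by one of the families
\[
\F_{t,r}:=\Bigl\{A\in\tbinom{[n]}{k}:|A\cap[t+2r]|\ge t+r\Bigr\}.
\]
By a \emph{Frankl family} we mean the full family $\F_{0,0}=\binom{[n]}{k}$ or an isomorphic copy of some $\F_{t,r}$ with
\begin{equation}\label{eq:range}
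\max\{1,2k-n+1\}\le t\le k,\qquad 0\le r\le k-t.
\end{equation}

For $A\in\F\subseteq\binom{[n]}{k}$ put $i_\F(A):=\min_{B\in\F}|A\cap B|$. Tompkins~\cite{T} introduced the sum
\[
\Phi_{n,k}(\F):=\sum_{A\in\F}\frac{1}{\binom{n-i_\F(A)}{k-i_\F(A)}}.
\]
He proved that $\Phi_{n,k}(\F)\le1$ when $n\ge k^2/4+5k+D$ for an absolute constant $D$, with equality only for stars (including the full family). He also showed that the inequality fails for $k\ge 3$ and $k<n<k+\lfloor(k+1)^2/4\rfloor$, and conjectured that it holds for all larger $n$. His theorem thus plays the role of the Erd\H{o}s--Ko--Rado theorem for this sum. We prove the counterpart of the complete intersection theorem.

It is useful to allow other weights. A \emph{weight} is a nondecreasing function $w\colon\{0,\dots,k\}\to[0,\infty)$ that is not identically zero, and we write
\[
\Phi_w(\F):=\sum_{A\in\F}w(i_\F(A)).
\]
Under~\eqref{eq:range}, a member of $\F_{t,r}$ with $t+r+j$ points in $[t+2r]$ has smallest intersection $t+j$. Hence
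\begin{equation}\label{eq:value}
\Phi_w(\F_{t,r})=\sum_{j=0}^{\min\{r,\,k-t-r\}}w(t+j)\binom{t+2r}{r-j}\binom{n-t-2r}{k-t-r-j}.
\end{equation}

Our first result treats all weights under a linear condition on the ground set.

\begin{theorem}\label{thm:linear}
Let $k\ge1$ and $n\ge11k$, and let $w$ be a weight. Then every family $\F\subseteq\binom{[n]}{k}$ that maximizes $\Phi_w$ is a Frankl family.
\end{theorem}

Our main result is that for Tompkins's sum no relation between $n$ and $k$ is needed.

\begin{theorem}\label{thm:complete}
There is an absolute constant $n_0$ such that for all $n\ge n_0$, all $1\le k<n$ and all $\F\subseteq\binom{[n]}{k}$,
\[
\Phi_{n,k}(\F)\le\max\left\{\Phi_{n,k}(\F_{0,0}),\ \max_{t,r}\sum_{j=0}^{\min\{r,\,k-t-r\}}
\frac{\binom{t+2r}{r-j}\binom{n-t-2r}{k-t-r-j}}{\binom{n-t-j}{k-t-j}}\right\},
\]
where $(t,r)$ ranges over~\eqref{eq:range}. The bound is attained, and every family attaining it is a Frankl family.
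\end{theorem}

Here $\Phi_{n,k}(\F_{0,0})$ equals $1$ for $n\ge2k$ and $\binom nk/\binom{2n-2k}{n-k}$ for $n<2k$. We do not compute $n_0$. By Theorem~\ref{thm:linear} and complementation, the finitely many pairs left open all satisfy $11k/10<n<11k$. In Section~\ref{sec:value} we recover Tompkins's theorem and show that the maximum tends to $\max_r\lambda^r/r!$ when $k\to\infty$ and $k^2/(4n)\to\lambda$.

The proof of Theorem~\ref{thm:complete} also gives an almost full range for weights that vanish at small values.

\begin{theorem}\label{thm:high}
For every $\varepsilon>0$ there is an integer $t_0$ such that the conclusion of Theorem~\ref{thm:linear} holds whenever $n\ge(2+\varepsilon)k$ and the weight $w$ vanishes on $\{0,\dots,t_0\}$.
\end{theorem}

Results that weight each element of a structure by a local parameter are often called \emph{localized}; see Brada\v{c}~\cite{Br} and Malec and Tompkins~\cite{MT}. If $w$ is the indicator function of $\{t,\dots,k\}$, maximizing $\Phi_w$ is the problem solved in~\cite{AK}. Weights with two values occur in the work of Borg~\cite{Borg} and of Wang and Zhang~\cite{WZ} on extensions of Hilton's theorem~\cite{Hilton}. Tompkins~\cite{T} extended Hilton's theorem to varying intersection thresholds in his quadratic range of $n$. We solve that problem for $n\ge11k$.

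\begin{theorem}\label{thm:hilton}
Let $n\ge11k$, let $m_1,\dots,m_k$ be nonnegative integers, not all zero, and put $w(s):=\max\{1,m_1+\dots+m_s\}$ for $0\le s\le k$. Consider families $\A_{i,j}\subseteq\binom{[n]}{k}$, for $1\le i\le k$ and $1\le j\le m_i$, such that $\A_{i,j}$ and $\A_{i',j'}$ are cross-$\max\{i,i'\}$-intersecting whenever $(i,j)\ne(i',j')$. The largest possible value of $\sum_{i,j}|\A_{i,j}|$ is the maximum of $\Phi_w$ over the Frankl families.
\end{theorem}

The main idea is to replace $\Phi_w$ by a larger quantity $\Psi$, which for an indicator weight is the harmonic mean of the sizes of two cross-$t$-intersecting families. We show that a shifted maximizer of $\Psi$ nearly maximizes a product of two such sizes, and that this forces the last element on which it depends to lie in most of its members. Applying this to the family and to the family of complements determines the family.

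The exchanges that we use, the passage to complements and the way of undoing shifts all go back to Ahlswede and Khachatrian~\cite{AK}. Zhang and Wu~\cite{ZW} applied the same pair of exchanges, together with a shadow estimate, to the product of the sizes of cross-$t$-intersecting families. Xiang and Zhang~\cite{XZ} used such exchanges for more general functions of the sizes of cross-intersecting families. Product theorems in which the families $\F_{t,r}$ are extremal, for fixed $r$ and large $t$, were obtained in the measure setting by Lee, Siggers and Tokushige~\cite{LST}.

Section~\ref{sec:prelim} introduces $\Psi$ and the exchanges, and Section~\ref{sec:product} gives the product bounds that we need. Theorem~\ref{thm:linear} is proved in Section~\ref{sec:linear}, and Theorems~\ref{thm:complete} and~\ref{thm:high} in Section~\ref{sec:complete}. Section~\ref{sec:value} evaluates the maximum for $n$ of order $k^2$, and Section~\ref{sec:hilton} proves Theorem~\ref{thm:hilton}.

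\section{Preliminaries}\label{sec:prelim}

Fix $n$, $k$ and a weight $w$. Put $d:=n-k$, $w_t:=w(t)$, $c_0:=w_0$ and $c_t:=w_t-w_{t-1}$ for $t\ge 1$. For a nonempty family $\A\subseteq\binom{[n]}{k}$ and $0\le t\le k$, write
\[
\B_t=\B_t(\A):=\Bigl\{B\in\tbinom{[n]}{k}:|A\cap B|\ge t\text{ for all }A\in\A\Bigr\},
\qquad x:=|\A|,\qquad y_t:=|\B_t|.
\]
Then $\Phi_w(\A)=\sum_tc_t|\A\cap\B_t|$. Define
\begin{equation}\label{eq:psi}
\Psi(\A):=\max_{0\le\lambda\le2}\ \sum_{t=0}^kc_t\min\{\lambda x,(2-\lambda)y_t\}.
\end{equation}
Taking $\lambda=1$ gives $\Phi_w(\A)\le\Psi(\A)$. Let $H$ be the maximum of $\Psi$ over all nonempty families, and let $K$ be the maximum of $\Phi_w$ over the Frankl families. Thus $0<K\le H$. We call $\A$ \emph{optimal} if $\Psi(\A)=H$.

For $i<j$, the usual shift $S_{ij}$ replaces $j$ by $i$ in each member of a family for which this produces a $k$-set outside the family. A family fixed by all these shifts is \emph{shifted}, and repeated shifting leads to a shifted family. Shifts preserve size, inclusion and the cross-$t$-intersecting property. So neither $y_t$ nor $|\A\cap\B_t|$ decreases when a shift is applied to $\A$. In particular, a shifted optimal family exists. Also, if $\A$ is shifted, then so is every $\B_t$.

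Let $\A$ be optimal, and take the least $\lambda$ attaining the maximum in~\eqref{eq:psi}. The sum there is concave and piecewise linear in $\lambda$, and it vanishes at $0$ and $2$. Hence $0<\lambda<2$, and $\lambda x=(2-\lambda)y_s$ for some $s$ with $c_s>0$. We call the largest such $s$ the \emph{level} of $\A$.

\begin{lemma}\label{lem:level}
Let $\A$ be optimal of level $s$, and put $y:=y_s$ and $Y:=\sum_{t>s}c_ty_t$. Then $y>0$ and
\begin{equation}\label{eq:H}
H=\frac{2x(w_sy+Y)}{x+y}<2w_sx.
\end{equation}
For $L>0$ put $\omega:=w_sL/H$ and $\kappa:=xY/(LH)$. If $4\omega\kappa<1$, then
\begin{equation}\label{eq:root}
\min\{x,y\}>\frac{L}{2\omega}
\qquad\text{and}\qquad
\frac{\sqrt{xy}}{L}\ge\frac{1+\sqrt{1-4\omega\kappa}}{2\omega}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\lambda=2y/(x+y)$, which gives $y>0$ and the formula for $H$. The slope of the sum in~\eqref{eq:psi} just to the left of $\lambda$ is $w_sx-Y$. It is positive by the choice of $\lambda$, and this gives the inequality in~\eqref{eq:H}. The formula for $H$ can be rewritten as
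\[
\Bigl(\frac{2\omega x}{L}-1\Bigr)\Bigl(\frac{2\omega y}{L}-1\Bigr)=1-4\omega\kappa.
\]
The first factor is positive by~\eqref{eq:H}. If $4\omega\kappa<1$, then so is the second. Now use $(1+u)(1+v)\ge(1+\sqrt{uv})^2$ for $u,v>0$.
\end{proof}

Let $n\ge2k$. We call a shifted optimal family $\A$ of level $s$ \emph{standard} if either $s=0$ and $\A=\binom{[n]}{k}$, or else
\[
s\ge1,\qquad \A=\B_s=\F_{s,r},\qquad n\ge2k-s+2,\qquad\text{and $s\ge2$ or $r=0$}.
\]

\begin{lemma}\label{lem:standard}
Let $n\ge2k$. If every shifted optimal family is standard, then every family that maximizes $\Phi_w$ is a Frankl family.
\end{lemma}

\begin{proof}
A standard family has $x=y$, so $H=w_sx+Y=\Phi_w(\A)\le K$. Hence the maximum of $\Phi_w$ is $H$. Let $\F$ attain it, and shift $\F$ repeatedly to obtain a shifted family $\A$. Then $\A$ is optimal, hence standard. Let $s$ be its level. If $s=0$, then $\F$ is the full family, so assume $\A=\F_{s,r}$ with $s\ge1$. The shifts cannot have increased $\Phi_w$. Since $c_s>0$, it follows that $|\F\cap\B_s(\F)|=|\A\cap\B_s(\A)|=|\F|$. Thus $\F$ and all the intermediate families are $s$-intersecting.

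It remains to undo one shift. Suppose that $\F'$ is $s$-intersecting and that $S_{ij}(\F')$ is the family $\mathcal T$ of $k$-sets missing at most $r$ points of an $(s+2r)$-set $M$. If $M$ contains both or neither of $i,j$, then $\F'=\mathcal T$. Otherwise put $u:=k-s-r$. Consider the sets $Z\subseteq[n]\setminus\{i,j\}$ that miss exactly $r$ points of $M\setminus\{i,j\}$ and have exactly $u$ points outside $M$. For each such $Z$, the family $\F'$ contains exactly one of $Z\cup\{i\}$ and $Z\cup\{j\}$. On all other sets it agrees with $\mathcal T$.

Join $Z$ and $Z'$ if their missed $r$-sets are disjoint and their $u$-sets are disjoint. Then $|Z\cap Z'|=s-1$, so $\F'$ makes the same choice at $Z$ and $Z'$. This graph is the tensor product of the Kneser graphs $KG(s+2r-1,r)$ and $KG(n-s-2r-1,u)$. Since $\A$ is standard, each factor is either a single vertex with a loop or a connected nonbipartite graph. So the product is connected, and $\F'$ is $\mathcal T$ or its image under the transposition $(i\ j)$.
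\end{proof}

We now describe the exchanges. Let $\A$ be shifted, nonempty and not full. Let $\ell$ and $m$ be the least and the greatest $i\in[n-1]$ for which $\A$ is not invariant under the transposition $(i\ \,i+1)$. Then $\A$ and all $\B_t$ are invariant under the permutations of $[\ell]$ and of $[m+1,n]$. Note that
\begin{equation}\label{eq:gap}
m\ne\ell+1.
\end{equation}
Indeed, if $m=\ell+1$, then membership in $\A$ is a monotone function of the pair $(|A\cap[\ell]|,|A\cap[m]|)$. These pairs form a chain, so $\A$ is defined by a lower bound on just one of the two entries. This contradicts the choice of $\ell$ or of $m$.

Put $N:=n-m+1$. The \emph{fibre} of $X\subseteq[m-1]$ consists of all $k$-sets $A$ with $A\cap[m-1]=X$, and its \emph{type} is $k-|X|$. A fibre is \emph{split} by $\A$ if $\A$ contains some but not all of its sets. In that case its type lies in $[1,N-1]$, and by symmetry and shiftedness $\A$ contains exactly those of its sets that contain $m$. The same applies to each $\B_t$. By the choice of $m$, some fibre is split by $\A$. Fix the type $a$ of one such fibre, and put
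\[
b_t:=N-a-(n-2k+t-1).
\]
Obtain $\A^+$ from $\A$ by adding all fibres of type $a$ that are split by $\A$, and obtain $\A^-$ by removing them. Define $\B_t^+$ and $\B_t^-$ in the same way, using the fibres of type $b_t$ that are split by $\B_t$. There may be no such fibres.

\begin{lemma}\label{lem:exchange}
The pairs $(\A^+,\B_t^-)$ and $(\A^-,\B_t^+)$ are cross-$t$-intersecting. For $t\ge1$, the pair $(\A^+,\B_t^+)$ is cross-$(t-1)$-intersecting, and $\B_t^+\subseteq\B_{t-1}^-$.
\end{lemma}

\begin{proof}
Suppose that the fibre of $X$ meets $\A$ and the fibre of $Z$ meets $\B_t$, and let their types be $a'$ and $b'$. The least intersection size of a set in the first fibre and a set in the second is
\[
\mu:=|X\cap Z|+\max\{0,a'+b'-N\}.
\]
This value can be attained with either one of the two sets prescribed. So $\mu\ge t$ unless both fibres are split, by $\A$ and by $\B_t$ respectively. If both are split, then considering sets that contain $m$ gives
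\[
|X\cap Z|+\max\{1,a'+b'-N\}\ge t.
\]
Thus always $\mu\ge t-1$. If $\mu=t-1$, then $|X\cap Z|=t-1$, and the fibres contain $A\in\A$ and $B\in\B_t$ with $A\cap B=(X\cap Z)\cup\{m\}$. In this case $X\cup Z=[m-1]$, since otherwise we could replace $m$ in $A$ by a smaller point outside $A\cup B$. Hence $|X|+|Z|=m+t-2$, which says that $a'+b'=a+b_t$.

This proves the three intersection statements. It also shows that a fibre meeting $\B_t$ lies wholly in $\B_{t-1}$, which gives the inclusion.
\end{proof}

Given $t$ with $y:=y_t>0$, we use the following notation. Put $b:=b_t$, $e:=k-t$ and
\[
\alpha:=1-\frac{|\A^-|}{x},\quad \beta:=1-\frac{|\B_t^-|}{y},\quad
p:=\frac aN,\quad q:=\frac bN,\quad P:=p+(1-p)\alpha,\quad Q:=q+(1-q)\beta.
\]
Thus $\alpha>0$ and
\begin{equation}\label{eq:pq}
1-p-q=\frac{n-2k+t-1}{N}.
\end{equation}
In a fibre of type $a$, the sets containing $m$ make up a proportion $p$. So if $0<q<1$, then
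\begin{equation}\label{eq:sizes}
|\A^+|=\frac Pp\,x,\qquad|\A^-|=\frac{1-P}{1-p}\,x,\qquad
|\B_t^+|=\frac Qq\,y,\qquad|\B_t^-|=\frac{1-Q}{1-q}\,y.
\end{equation}
Let $\Pi_t$ be the largest geometric mean of the sizes of two cross-$t$-intersecting subfamilies of $\binom{[n]}{k}$, and put $\Gamma:=\Pi_t^2/(xy)$. If $0<q<1$, then Lemma~\ref{lem:exchange} and~\eqref{eq:sizes} give
\begin{equation}\label{eq:Gamma}
P(1-Q)\le\Gamma p(1-q),\qquad Q(1-P)\le\Gamma q(1-p).
\end{equation}

Suppose that $\beta>0$. The members of $\A\setminus\A^-$ miss exactly $r:=m-1-k+a$ points of $[m]$, and those of $\B_t\setminus\B_t^-$ miss exactly $r':=m-1-k+b$ points of $[m]$. We have
\begin{equation}\label{eq:rr}
r+r'=m-t,\quad a=e+1-r',\quad b=e+1-r,\quad N-a=d-r,\quad N-b=d-r'.
\end{equation}
In particular $0\le r,r'\le e$. Counting all sets of these two kinds gives
\begin{equation}\label{eq:count}
\alpha\beta xy\le\binom{m-1}{r}\binom{m-1}{r'}\binom{n-m}{e-r}\binom{n-m}{e-r'}.
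\end{equation}
If in addition $\ell=m$, then $\A$ and $\B_t$ consist of the $k$-sets that miss at most $r$ and at most $r'$ points of $[m]$, respectively.

The next lemma is the reason for the definition of $\Psi$. Its conclusion does not involve the weight.

\begin{lemma}\label{lem:key}
Let $\A$ be a shifted optimal family of level $s$ that is not full, and assume $n\ge2k-s+1$. Then, with $t=s$, we have $0<q<1$ and $P+Q\ge1$.
\end{lemma}

\begin{proof}
Put $V:=w_sy+Y$ and $\zeta:=y/x$, so that $2V=H(1+\zeta)$. When $\A^\pm$ is nonempty, put
\[
V^\pm:=w_s|\B_s^\mp|+\sum_{u>s}c_u|\B_u^\mp|,\qquad\zeta^\pm:=\frac{|\B_s^\mp|}{|\A^\pm|}.
\]
By Lemma~\ref{lem:exchange}, we have $\B_u^\mp\subseteq\B_u(\A^\pm)$, and the families $\B_u^\mp$ decrease with $u$. Taking $\lambda=2\zeta^\pm/(1+\zeta^\pm)$ in the definition of $\Psi(\A^\pm)$ therefore gives
\begin{equation}\label{eq:V}
2V^\pm\le H(1+\zeta^\pm).
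\end{equation}
If $b_s\le0$, then $\B_u^-=\B_u$ for all $u\ge s$. Then $V^+=V$ and $\zeta^+<\zeta$, contrary to~\eqref{eq:V}. So $q>0$, and $q<1$ by~\eqref{eq:pq}.

If $P=1$ we are done, so assume that $\A^-$ is nonempty. For $u\ge s$ we have $b_u/N\le q$, and hence $(1-q)|\B_u^-|+q|\B_u^+|\ge y_u$. Thus $(1-q)V^++qV^-\ge V$, and~\eqref{eq:V} gives $(1-q)\zeta^++q\zeta^-\ge\zeta$. By~\eqref{eq:sizes}, this says that
\[
0\le\frac{p(1-Q)}{P}+\frac{(1-p)Q}{1-P}-1=\frac{(P-p)(P+Q-1)}{P(1-P)}.
\]
Since $P>p$, the lemma follows.
\end{proof}

Finally, put $A^*:=\{n+1-i:i\in[n]\setminus A\}$. This map takes $k$-sets to $(n-k)$-sets and adds $n-2k$ to all intersection sizes. It preserves shiftedness, and it takes Frankl families to Frankl families. Let $n\ge2k$, and let $\A$ be a shifted optimal family of level $s\ge1$. It is not full, because $y_s>0$. Translate $w$ by $n-2k$ and extend it by zero. For this weight $\A^*$ is a shifted optimal family of level $s+n-2k$, and Lemma~\ref{lem:key} applies to it. We mark its parameters with a star. Then $m^*=n-\ell$, $\Gamma^*=\Gamma$ and
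\begin{equation}\label{eq:dual}
1-p^*-q^*=\frac{s-1}{\ell+1},\qquad P^*+Q^*\ge1.
\end{equation}
Note that $m^*\in A^*$ exactly when $\ell+1\notin A$.

\section{Product bounds}\label{sec:product}

We use the following theorem of Pyber~\cite{Pyber} once, in Lemma~\ref{lem:low}.

\begin{theorem}[Pyber]\label{thm:Pyber}
If $n\ge2k$, then $\Pi_1=\binom{n-1}{k-1}$.
\end{theorem}

The other estimates that we need come from~\eqref{eq:Gamma} with $\Gamma=1$.

\begin{lemma}\label{lem:numbers}
Let $0\le p\le P\le1$ and $0\le q\le Q\le1$ be real numbers with $p+q<1$ and $(P,Q)\ne(p,q)$. If~\eqref{eq:Gamma} holds with $\Gamma=1$, then $P\ge1-q$ and $Q\ge1-p$.
\end{lemma}

\begin{proof}
By symmetry assume $P>p$. Multiply the two inequalities by $1-P$ and $P$, respectively, and add. The result rearranges to $(P-p)(P-1+q)\ge0$, so $P\ge1-q$. The first inequality then gives $1-Q\le p$.
\end{proof}

For $n\ge2k$ and $1\le t\le k$, put
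\[
\gamma_t:=\frac{k-t+1}{n-k},\qquad F_t:=\max_r|\F_{t,r}|.
\]

\begin{lemma}\label{lem:product}
Let $n\ge2k$, $1\le t\le k$ and $\gamma_t<1$. Then there is a shifted family $\A$ with $xy_t=\Pi_t^2$, and it satisfies
\begin{equation}\label{eq:mass}
\alpha\ge\frac{1-p-q}{1-p}\ge1-\gamma_t,\qquad\beta\ge\frac{1-p-q}{1-q}\ge1-\gamma_t.
\end{equation}
Moreover, $\Pi_t\le\gamma_t\Pi_{t-1}$ and $\Pi_t\le F_t/(1-\gamma_t)$.
\end{lemma}

\begin{proof}
Such a family exists by shifting, and it is not full since $y_t>0$. We have $q>0$, as otherwise $(\A^+,\B_t^-)$ would have a larger product. By~\eqref{eq:pq}, $1-p-q=d(1-\gamma_t)/N>0$. So Lemma~\ref{lem:numbers} gives $P\ge1-q$ and $Q\ge1-p$. In particular $\beta>0$, and~\eqref{eq:mass} follows from~\eqref{eq:rr}. Next, Lemma~\ref{lem:exchange} gives
\[
\frac{\Pi_t^2}{\Pi_{t-1}^2}\le\frac{xy_t}{|\A^+||\B_t^+|}=\frac{pq}{PQ}
\le\frac{a}{N-b}\cdot\frac{b}{N-a}=\frac{e+1-r'}{d-r'}\cdot\frac{e+1-r}{d-r}\le\gamma_t^2.
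\]

For the last assertion, it suffices by~\eqref{eq:mass} to bound the right side of~\eqref{eq:count} by $F_t^2$. That side is $g(r)g(r')$, where the sequence $g(j):=\binom{m-1}{j}\binom{n-m}{e-j}$ is log-concave. If $m-t=2h$, then $g(r)g(r')\le g(h)^2\le|\F_{t,h}|^2$. If $m-t=2h+1$, then $h+1\le e$ and
\[
g(r)g(r')\le g(h)g(h+1)\le\binom{m-1}{h}\binom{n-m+1}{e-h}\cdot\binom{m+1}{h+1}\binom{n-m-1}{e-h-1}\le|\F_{t,h}||\F_{t,h+1}|.
\]
Here we used $\binom{R+1}{v}\binom{R-1}{v-1}=\frac{R+1}{R}\binom Rv\binom R{v-1}$ with $R=n-m$ and $v=e-h$.
\end{proof}

Since $c_tF_t\le w_tF_t\le K$ and $\gamma_t$ decreases with $t$, summing a geometric series gives the following.

\begin{corollary}\label{cor:tail}
Let $n\ge2k$. If $t\ge1$ and $\gamma_t<1$, then $w_t\Pi_t\le K/(1-\gamma_t)$. If $0\le s\le k$ and $(k-s)/(n-k)\le\gamma<1$, then for every integer $J\ge0$,
\[
\sum_{t>s+J}c_t\Pi_t^2\le\frac{\gamma^{J+1}}{(1-\gamma)^2}\,K\Pi_s.
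\]
\end{corollary}

\section{Proof of the linear theorem}\label{sec:linear}

\begin{proposition}\label{prop:sparse}
Let $n\ge2k$, and let $\A$ be a shifted optimal family of level $s\ge1$. If $\gamma_s\le1/10$, then $\A$ is standard.
\end{proposition}

\begin{proof}
We use the notation of Section~\ref{sec:prelim} with $t=s$. Apply Lemma~\ref{lem:level} with $L=\Pi_s$. Since $xY\le\sum_{u>s}c_u\Pi_u^2$ and $K\le H$, Corollary~\ref{cor:tail} gives $\omega\le10/9$ and $\kappa\le10/81$. Thus $1-4\omega\kappa\ge329/729>4/9$. By~\eqref{eq:root}, we have $\sqrt{xy}>\frac34\Pi_s$ and $\min\{x,y\}>\frac9{20}\Pi_s$. As $xy\le\Pi_s^2$, it follows that
\begin{equation}\label{eq:close}
\Gamma<\frac{16}{9},\qquad\frac15<\frac xy<5.
\end{equation}

Next we show that $\alpha$ and $\beta$ are large. Take $A\in\A$ and $B\in\B_s$. After applying a permutation of $[m+1,n]$ to $A$, we have $A\cap B\subseteq[m]$ or $A\cup B\supseteq[m+1,n]$. Since $n\ge2k$, both cases give $|A\cap B|\le m$. So $m\ge s$ and $N\le n-s+1$, and~\eqref{eq:pq} yields
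\[
p+q\le\frac{2\gamma_s}{1+\gamma_s}\le\frac2{11}.
\]
Put $z:=(1-P)+(1-Q)$. Lemma~\ref{lem:key} gives $z\le1$. Adding the inequalities~\eqref{eq:Gamma}, we get
\[
z-\frac{z^2}{2}\le P(1-Q)+Q(1-P)<\frac{16}{9}\cdot\frac2{11}<\frac{315}{968}=\frac9{22}-\frac12\Bigl(\frac9{22}\Bigr)^2.
\]
The left side is increasing on $[0,1]$, so $z<9/22$. Hence
\begin{equation}\label{eq:half}
(1-\alpha)+(1-\beta)=\frac{1-P}{1-p}+\frac{1-Q}{1-q}\le\frac{11}{9}z<\frac12.
\end{equation}

In a member of $\A\setminus\A^-$, replace $m$ by one of the $r$ missing points of $[m-1]$. This gives a member of $\A$ that avoids $m$, and each such member arises at most $m-r$ times. So $\alpha r\le(1-\alpha)(m-r)$, that is, $r\le(1-\alpha)m$. In the same way $r'\le(1-\beta)m$. By~\eqref{eq:half},
\begin{equation}\label{eq:short}
m-s=r+r'<m/2,\qquad\text{and so}\qquad m\le2s-1.
\end{equation}

Suppose that $\ell<m$. By shiftedness, at least as many members of $\A$ contain $\ell+1$ as contain $m$, and the same holds for $\B_s$. Therefore $\alpha^*\le1-\alpha$ and $\beta^*\le1-\beta$. On the other hand, \eqref{eq:dual}, \eqref{eq:gap} and~\eqref{eq:short} give
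\[
\alpha^*+\beta^*\ge(P^*-p^*)+(Q^*-q^*)\ge\frac{s-1}{\ell+1}\ge\frac{s-1}{m-1}\ge\frac12.
\]
This contradicts~\eqref{eq:half}. Thus $\ell=m$, and $\A$ and $\B_s$ consist of the $k$-sets missing at most $r$ and at most $r'$ points of $[m]$.

Let $L_j$ be the number of $k$-sets missing exactly $j$ points of $[m]$. For $1\le j\le\max\{r,r'\}$ we have $j<m/2$, $j\le e$ and $k-m+j\le e$. Since $d\ge10(e+1)$,
\[
L_{j-1}=\frac{j}{m-j+1}\cdot\frac{k-m+j}{d-j+1}\,L_j\le\frac{L_j}{9}.
\]
If $r\ne r'$, then one of $x,y$ is therefore at least nine times the other, contrary to~\eqref{eq:close}. So $r=r'$ and $\A=\B_s=\F_{s,r}$. Finally, \eqref{eq:short} gives $2r<s$, and $\gamma_s<1$ gives $n\ge2k-s+2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
By Lemma~\ref{lem:standard}, it suffices to show that every shifted optimal family $\A$ is standard. If its level $s$ is positive, then $\gamma_s\le k/(n-k)\le1/10$, and Proposition~\ref{prop:sparse} applies.

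Let $s=0$. Since $H\ge w_0\binom nk$, inequality~\eqref{eq:H} gives $x>\frac12\binom nk$. Suppose that $\A$ is not full. As $\B_0$ is full, we have $\beta=0$. So Lemma~\ref{lem:key} and~\eqref{eq:pq} give
\begin{equation}\label{eq:zero}
(1-p)\alpha\ge1-p-q\ge\frac{n-2k-1}{n}.
\end{equation}
Thus $\alpha\ge8/11$. But $\alpha x\le\binom{n-1}{k-1}$, so $\alpha<2k/n\le2/11$, a contradiction.
\end{proof}

\section{Proof of the complete theorem}\label{sec:complete}

In this section we work with sequences of instances, and all asymptotic notation refers to the sequence. The weight may vary along it. A sequence of triples $(n,k,t)$ is \emph{regular} if
\[
t\to\infty,\qquad n-2k+t\to\infty,\qquad\theta_n:=\frac en=\frac{k-t}{n}\to\theta\in(0,1/2).
\]
For such a sequence put
\[
\rho:=\frac{\theta}{1-\theta},\qquad m_0:=\frac{t}{1-2\theta_n},\qquad
\sigma^2:=\theta_n(1-\theta_n)\frac{m_0(n-m_0)}{n},\qquad E_t:=\frac{1}{\sigma\sqrt{2\pi}}\binom ne.
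\]
Then $n-m_0=(n-2k+t)/(1-2\theta_n)$. So $v:=\min\{m_0,n-m_0\}$ tends to infinity, and $\sigma^2=\Theta(v)$. The map $A\mapsto A^*$ preserves regularity and the values of $e$, $\theta$ and $E_t$. For fixed $j$, the sequence $(n,k,t+j)$ is also regular, and $E_{t+j}\sim\rho^jE_t$.

We need two standard facts about the hypergeometric probabilities
\[
h_m(j):=\binom mj\binom{n-m}{e-j}\bigg/\binom ne.
\]
Hoeffding's inequality for sampling without replacement~\cite{Hoeffding} gives, for $0<m<n$,
\begin{equation}\label{eq:hoeffding}
h_m(j)\le\exp\Bigl(-\frac{2(j-\theta_nm)^2}{\min\{m,n-m\}}\Bigr).
\end{equation}
If $m=m_0+o(v)$ and $j=\theta_nm+O(1)$, then Stirling's formula gives
\begin{equation}\label{eq:stirling}
h_m(j)\sim\frac1{\sigma\sqrt{2\pi}}.
\end{equation}
The maximum of $h_m$ is attained at such a $j$.

\begin{lemma}\label{lem:typical}
Let $(n,k,t)$ be regular, and let $\A$ be shifted, nonempty and not full. Assume that $\alpha$, $\beta$ and $xy_t/E_t^2$ are bounded away from zero. Then:
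\begin{enumerate}
\item[(i)] $m\sim m_0$, and each of $p$, $q$, $r/m$, $r'/m$ tends to $\theta$;
\item[(ii)] $\alpha\beta xy_t\le(1+o(1))(1-\theta)^2E_t^2$;
\item[(iii)] the proportion of members of $\A$ that contain $m$ is at least $\alpha/(1-\rho^2)-o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Inequality~\eqref{eq:count} reads
\begin{equation}\label{eq:count2}
\alpha\beta xy_t\le\Bigl(1-\frac rm\Bigr)\Bigl(1-\frac{r'}m\Bigr)\binom ne^2h_m(r)h_m(r').
\end{equation}
So $h_m(r)h_m(r')=\Omega(1/v)$, and~\eqref{eq:hoeffding} gives
\[
(r-\theta_nm)^2+(r'-\theta_nm)^2=O\bigl((v+|m-m_0|)\log v\bigr).
\]
By~\eqref{eq:rr}, the deviations $r-\theta_nm$ and $r'-\theta_nm$ have sum $(1-2\theta_n)(m-m_0)$. It follows that $m-m_0$ and both deviations are $O(\sqrt{v\log v})=o(v)$. Together with~\eqref{eq:rr}, this proves~(i). Now (ii) follows from~\eqref{eq:stirling} and~\eqref{eq:count2}.

Let $\mathcal X$ be the family of sets $X\subseteq[m-1]$ whose fibres have type $a$ and are split by $\A$. Then $\alpha x=|\mathcal X|\binom{n-m}{a-1}$. Fix $j\ge0$. By double counting, at least $|\mathcal X|\binom{m-1}{r-j}/\binom{m-1}{r}$ subsets of $[m-1]$ arise by adding $j$ points to a member of $\mathcal X$. Since $\A$ is shifted, all sets in their fibres that contain $m$ belong to $\A$. By~(i), this gives at least
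\[
\alpha x\cdot\frac{\binom{m-1}{r-j}}{\binom{m-1}{r}}\cdot\frac{\binom{n-m}{a-1-j}}{\binom{n-m}{a-1}}\sim\rho^{2j}\alpha x
\]
members of $\A$ that contain $m$ and lie in fibres of type $a-j$. Summing over $j$ proves~(iii).
\end{proof}

\begin{lemma}\label{lem:asymptotic}
Let $(n,k,t)$ be regular with $n\ge2k$. Then $\Pi_t\sim E_t/(1-\rho^2)$ and
\begin{equation}\label{eq:K}
w_t\Pi_t+\frac1{\Pi_t}\sum_{u>t}c_u\Pi_u^2\le(1+o(1))K.
\end{equation}
\end{lemma}

\begin{proof}
Choose $h$ with $t+2h=m_0+O(1)$, so that $h=\theta_n(t+2h)+O(1)$. Fix $j\ge0$. By~\eqref{eq:value} and~\eqref{eq:stirling}, the number of members of $\F_{t,h}$ with smallest intersection $t+j$ is asymptotic to $\rho^{2j}E_t$. Hence
\begin{equation}\label{eq:layers}
|\F_{t,h}\cap\B_{t+j}(\F_{t,h})|\ge(1-o(1))\frac{\rho^{2j}E_t}{1-\rho^2}.
\end{equation}
The case $j=0$ gives the required lower bound on $\Pi_t$.

Since $n\ge2k$, we have $\gamma_t\le2\theta+o(1)$. So Lemma~\ref{lem:typical} applies to the family in Lemma~\ref{lem:product}. Part~(i) and~\eqref{eq:mass} give $\alpha,\beta\ge1-\rho-o(1)$. As $1-\theta=1/(1+\rho)$, part~(ii) then gives the upper bound on $\Pi_t$.

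It follows that $\Pi_{t+j}\sim\rho^j\Pi_t$, so the right side of~\eqref{eq:layers} is $(1-o(1))\Pi_{t+j}^2/\Pi_t$. Since $\Phi_w(\F_{t,h})\le K$, this proves~\eqref{eq:K} with the sum restricted to $u\le t+J$, for any fixed $J$. Fix $\gamma\in(2\theta,1)$. By Corollary~\ref{cor:tail}, the remaining terms contribute at most $\gamma^{J+1}K/(1-\gamma)^2$. Now let $J\to\infty$.
\end{proof}

\begin{proposition}\label{prop:dense}
Consider a sequence of shifted optimal families $\A$ of level $s$, where $n\ge2k$ and $(n,k,s)$ is regular. Then $\A$ is eventually standard.
\end{proposition}

\begin{proof}
We may pass to subsequences freely, and we take $t=s$ throughout. Apply Lemma~\ref{lem:level} with $L=\Pi_s$. We have $xY\le\sum_{u>s}c_u\Pi_u^2$, $K\le H$ and $\Pi_{s+1}\sim\rho\Pi_s$. So~\eqref{eq:K}, applied to $s$ and to $s+1$, gives
\[
\omega+\kappa\le1+o(1),\qquad\rho\omega+\kappa/\rho\le1+o(1).
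\]
Assume that $\omega\to\bar\omega$ and $\kappa\to\bar\kappa$. The first inequality gives $4\bar\omega\bar\kappa\le1$, with equality only if $\bar\omega=\bar\kappa=1/2$. The second inequality excludes this case. Thus~\eqref{eq:root} applies. It gives $\bar\omega\ge1/2$, because $xy\le\Pi_s^2$. Since $1-4\bar\omega\bar\kappa\ge(2\bar\omega-1)^2$, it also gives $xy\sim\Pi_s^2$. By~\eqref{eq:H}, we have $(x+y)/(2\Pi_s)=\omega xy/\Pi_s^2+\kappa\le1+o(1)$. Therefore
\begin{equation}\label{eq:near}
\Gamma\to1,\qquad x\sim y\sim\Pi_s.
\end{equation}

Since $n\ge2k$, we have $n-2k+s\ge(1-2\theta_n)n/2$. So $1-p-q$ is bounded away from zero by~\eqref{eq:pq}. Assume that $p,q,P,Q$ converge. By Lemma~\ref{lem:key}, \eqref{eq:Gamma} and~\eqref{eq:near}, their limits satisfy the hypotheses of Lemma~\ref{lem:numbers}. Hence
\[
\alpha\ge\frac{1-p-q}{1-p}-o(1),\qquad\beta\ge\frac{1-p-q}{1-q}-o(1).
\]
Now Lemma~\ref{lem:typical} applies. It gives $m\sim m_0$ and $\alpha,\beta\ge1-\rho-o(1)$. It also shows that at least a proportion $1-\theta-o(1)$ of the members of $\A$ contain $m$.

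As $\ell\le m\sim m_0$, equation~\eqref{eq:dual} shows that $1-p^*-q^*$ is bounded away from zero too. So the same argument applies to $\A^*$. It shows that at least a proportion $1-\theta-o(1)$ of the members of $\A$ avoid $\ell+1$. If $\ell<m$, then at least as many members contain $\ell+1$ as contain $m$. This is impossible, since $\theta<1/2$. Thus eventually $\ell=m$.

If $r<r'$, then $\A\subseteq\B_s^-$, so $x\le(1-\beta)y\le(\rho+o(1))y$, contrary to~\eqref{eq:near}. The case $r>r'$ is excluded in the same way. Hence $\A=\B_s=\F_{s,r}$. The numerical conditions for being standard hold eventually, by regularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:high}]
If no $t_0$ works, then Lemma~\ref{lem:standard} gives a sequence of nonstandard shifted optimal families with $n\ge(2+\varepsilon)k$ and $t_0\to\infty$. Since $w_s>0$, their levels satisfy $s>t_0$. Assume that $(k-s)/n\to\theta$, so $\theta<1/2$. If $\theta=0$, then $\gamma_s\to0$, contrary to Proposition~\ref{prop:sparse}. If $\theta>0$, we contradict Proposition~\ref{prop:dense}.
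\end{proof}

For Theorem~\ref{thm:complete} we must also treat bounded levels. They matter only for the weight that arises by complementation when $n\le(3/2+o(1))k$.

\begin{lemma}\label{lem:low}
Let $n\to\infty$ and $k/n\to\theta\in(0,1/3]$, and let $w(t)=1/\binom{2k-t}{k-t}$. Consider a sequence of shifted optimal families $\A$ of a fixed level $s$. Then $s=0$, and $\A$ is eventually full.
\end{lemma}

\begin{proof}
Rescale $w$ so that $w_0=1$, and put $T:=\binom nk$. Then $H\ge T$. For fixed $t\ge1$ we have $w_t\to2^t$ and $\gamma_t\le1/2+o(1)$. By Theorem~\ref{thm:Pyber} and Lemma~\ref{lem:product}, we may pass to a subsequence along which
\[
2^t\Pi_t/T\to z_t\le2/3\qquad\text{for every fixed }t\ge1.
\]
We claim that $z_t<2/3$ for some $t>s$. Otherwise, let $t\to\infty$ so slowly that $t=o(n)$, $2^t\Pi_t/T\to2/3$ and $2^t\binom n{k-t}\le2T$. Then $(n,k,t)$ is regular, and Lemma~\ref{lem:asymptotic} gives $\Pi_t=o\bigl(\binom n{k-t}\bigr)$, a contradiction. Using Corollary~\ref{cor:tail} to bound the tail of $\sum_{t>s}c_t\Pi_t^2$, we obtain
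\begin{equation}\label{eq:lowtail}
\limsup\frac{xY}{TH}\le\sum_{t>s}2^{t-1}4^{-t}z_t^2<\frac29\cdot2^{-s}.
\end{equation}

Suppose that $s\ge1$, and apply Lemma~\ref{lem:level} with $L=\frac23\cdot2^{-s}T$. Then $\limsup\omega\le2/3$ and $\limsup\kappa<1/3$. The last expression in~\eqref{eq:root} is strictly decreasing in $\omega$ and in $\kappa$, and it equals $1$ at $(2/3,1/3)$. So $\liminf\sqrt{xy}/L>1$. This contradicts $\sqrt{xy}\le\Pi_s\le(1+o(1))L$.

Thus $s=0$ and $y=T$. By~\eqref{eq:H} and~\eqref{eq:lowtail}, eventually $x+T\le2x+\frac49T$, so $x\ge\frac59T$. Suppose that $\A$ is not full along a subsequence. Let $\nu_i$ be the proportion of its members that contain $i$. Fibres that are not split contribute equally to $\nu_m$ and $\nu_n$, and the members in split fibres all contain $m$. As in~\eqref{eq:zero}, Lemma~\ref{lem:key} therefore gives
\[
\nu_m-\nu_n\ge\alpha\Bigl(1-\frac{a-1}{N-1}\Bigr)\ge(1-p)\alpha\ge1-2\theta-o(1).
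\]
Since $p,q>0$, equation~\eqref{eq:pq} gives $N>n-2k-1$, so eventually $n-m\ge n/4$. Hence $|A\cap[m+1,n]|/(n-m)$ tends to $\theta$ in probability for a uniformly random $k$-set $A$. The family $\A$ has density at least $5/9$ and is invariant under the permutations of $[m+1,n]$, so $\nu_n\to\theta$. Thus $\nu_m\ge1-\theta-o(1)\ge2/3-o(1)$. But $\nu_m\le\binom{n-1}{k-1}/x\le3/5+o(1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
By~\eqref{eq:value}, it suffices to show that for large $n$ every maximizer of $\Phi_{n,k}$ is a Frankl family. If $n<2k$, apply the map $A\mapsto A^*$ and write $k$ for the new uniformity. The weight becomes $1/\binom{2k-t}{k-t}$. So we may assume that $n\ge2k$ and
\[
w(t)=\binom{D+k-t}{k-t}^{-1},\qquad\text{where }D=n-k\text{ or }D=k.
\]
Suppose that there is a sequence of counterexamples with $n\to\infty$. By Theorem~\ref{thm:linear}, we have $k>n/11$. By Lemma~\ref{lem:standard}, each instance has a nonstandard shifted optimal family $\A$, of level $s$ say. Pass to a subsequence along which the same choice of $D$ is made, $(k-s)/n\to\theta\in[0,1/2]$, and $s$ is constant or tends to infinity.

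\medskip
\noindent\emph{Case 1: $\theta=0$.}
Then eventually $s\ge1$ and $\gamma_s\le1/10$, contrary to Proposition~\ref{prop:sparse}.

\medskip
\noindent\emph{Case 2: $0<\theta<1/2$ and $s\to\infty$.}
Then $(n,k,s)$ is regular, contrary to Proposition~\ref{prop:dense}.

\medskip
\noindent\emph{Case 3: $\theta=1/2$, or $\theta>0$ and $s$ is constant.}
In both situations $s=o(n)$ and $k/n\to\theta$. Put $\delta:=\lim D/n$ and
\[
f(z):=\delta\log\delta-(1-z)\log(1-z)-(\delta+z)\log(\delta+z).
\]
By~\eqref{eq:H} and Stirling's formula,
\[
K\le H<2w_s\binom nk=\exp\bigl(nf(\theta)+o(n)\bigr).
\]
For fixed $0<z<\theta$ and $t:=k-\lfloor zn\rfloor$, the sequence $(n,k,t)$ is regular. So Lemma~\ref{lem:asymptotic} gives $K\ge(1-o(1))w_tE_t=\exp(nf(z)+o(n))$. Hence $f(z)\le f(\theta)$ for all $0<z<\theta$, and therefore
\[
0\le f'(\theta)=\log\frac{1-\theta}{\delta+\theta}.
\]
This is false for $\delta=1-\theta$. So $D=k$, $\delta=\theta$ and $\theta\le1/3$. In particular $s$ is constant, and Lemma~\ref{lem:low} shows that $\A$ is eventually standard. This contradiction completes the proof.
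\end{proof}

\section{The maximum for ground sets of quadratic order}\label{sec:value}

The maximum of $\Phi_{n,k}$ can now be read off from~\eqref{eq:value}. Stars have value $1$, and for $r=1$ the formula gives
\begin{equation}\label{eq:r1}
\Phi_{n,k}(\F_{t,1})=1+\frac{d\bigl((k-t)(t+1)-d\bigr)}{(n-t)(n-t-1)},
\end{equation}
the expression found in~\cite{T}. For general $r$ we have the following estimate.

\begin{proposition}\label{prop:value}
If $(t,r)$ satisfies~\eqref{eq:range}, then
\[
\Phi_{n,k}(\F_{t,r})\le\frac1{r!}\left(\frac{(k+2r+1)^2}{4(n-k)}\right)^r.
\]
\end{proposition}

\begin{proof}
We may assume $r\ge1$. Put $e:=k-t$. For each $j$ in the sum~\eqref{eq:value},
\[
\frac{\binom{d+e-2r}{e-r-j}}{\binom{d+e-j}{e-j}}\le\frac{\binom{d+e-j-r}{e-j-r}}{\binom{d+e-j}{e-j}}
=\prod_{i=0}^{r-1}\frac{e-j-i}{d+e-j-i}\le\frac1{d^r}\prod_{i=0}^{r-1}(e-i).
\]
Also $\sum_j\binom{t+2r}{r-j}\le\binom{t+3r}{r}=\frac1{r!}\prod_{i=0}^{r-1}(t+3r-i)$. The $2r$ numbers $e-i$ and $t+3r-i$ have mean $(k+2r+1)/2$, so the inequality of arithmetic and geometric means finishes the proof.
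\end{proof}

\begin{corollary}\label{cor:value}
\leavevmode
\begin{enumerate}
\item[(i)] If $k\to\infty$ and $k^2/(4n)\to\lambda\in(0,\infty)$, then $\max_\F\Phi_{n,k}(\F)\to\max_{r\ge0}\lambda^r/r!$.
\item[(ii)] If $k\ge38$ and $n\ge k+\lfloor(k+1)^2/4\rfloor$, then $\Phi_{n,k}(\F)\le1$ for all $\F$. If the inequality on $n$ is strict, then only stars attain equality.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:linear} applies eventually in~(i), and always in~(ii).

In~(i), the bound in Proposition~\ref{prop:value} tends to $\lambda^r/r!$ for fixed $r$, and it is eventually at most $(10\lambda)^r/r!$ for all $r\le k$. Conversely, for $t=\lfloor k/2\rfloor$ and fixed $r$, the term $j=0$ of~\eqref{eq:value} tends to $\lambda^r/r!$.

In~(ii), the case $r=1$ follows from~\eqref{eq:r1}. Put $g(r):=(k+2r+1)^2/(k(k+2))$. Since $4d\ge k(k+2)$, we have $\Phi_{n,k}(\F_{t,r})\le g(r)^r/r!$. Now $g(2)<g(3)\le2025/1520<4/3$, so $g(2)^2<2$. Also $g(k)<9<(k+1)/3$. By convexity, $g(r)<(r+1)/3$ for $3\le r\le k$. As $r!\ge((r+1)/3)^r$, every $\F_{t,r}$ with $r\ge2$ has value less than $1$.
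\end{proof}

For each $k<38$, Theorem~\ref{thm:linear} and Proposition~\ref{prop:value} show that only stars are extremal once $n$ is large. So the theorem of Tompkins is a special case of our results. We have not been able to remove $n_0$ from Theorem~\ref{thm:complete} or the linear condition from Theorem~\ref{thm:linear}, but we expect that the value of the maximum needs neither.

\begin{conjecture}
For all $1\le k<n$ and every weight $w$, the maximum of $\Phi_w$ over the subfamilies of $\binom{[n]}{k}$ is attained by a Frankl family.
\end{conjecture}

\section{Hilton-type consequences}\label{sec:hilton}

The upper bound below uses the multiplicity argument of Tompkins~\cite{T}.

\begin{proof}[Proof of Theorem~\ref{thm:hilton}]
Let $\U$ be the union of all the families. Suppose that $A$ lies in $\A_{i,j}$ and in a family with a different pair of indices, and let $B\in\U$. Then we can assign $A$ and $B$ to families with different pairs of indices, one of which is $(i,j)$. So $|A\cap B|\ge i$, and hence $i_\U(A)\ge i$. It follows that every $A\in\U$ lies in at most $w(i_\U(A))$ of the families. Thus $\sum_{i,j}|\A_{i,j}|\le\Phi_w(\U)$, and Theorem~\ref{thm:linear} gives the upper bound.

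Conversely, let $\U$ be a Frankl family, and let $i_0$ be the least index with $m_{i_0}>0$. Put $\A_{i_0,1}:=\U$, and for all other pairs put $\A_{i,j}:=\{A\in\U:i_\U(A)\ge i\}$. These families satisfy the intersection conditions, and each $A\in\U$ lies in exactly $w(i_\U(A))$ of them. So their total size is $\Phi_w(\U)$.
\end{proof}

\end{document}
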